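# A short proof of the Berest–Chalykh theorem on deformed Calogero–Moser operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest and Chalykh proved that the Calogero–Moser operator of a generalised locus configuration has a shift operator and lies in a maximal commutative algebra isomorphic to the algebra of quasi-invariants. Their proof takes place in a localised spherical Cherednik algebra. We give a short, self-contained proof of the whole theorem. It rests on counting the poles of one quotient of Gamma functions, and it treats all hyperplanes and all complex multiplicities in the same way. It also determines exactly which polynomials are principal symbols of intertwining operators.

## 1. Introduction

### 1.1. The theorem

Let $V=\mathbb C^n$, identified with its dual by the standard bilinear form. Write $x^2=(x,x)$ and $\mathbb N=\{0,1,2,\dots\}$. Fix a finite set $\mathcal A_+$ of pairwise non-parallel vectors with $(\alpha,\alpha)\ne0$, and put $\mathcal A=\mathcal A_+\cup(-\mathcal A_+)$. Let $s_\alpha$ be the orthogonal reflection in $H_\alpha=\alpha^\perp$. Let $\mathcal D$ be the ring of differential operators whose coefficients are rational functions with poles only on the $H_\alpha$.

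A *multiplicity function* is a map $k:\mathcal A\to\mathbb C$ with $k_{-\alpha}=k_\alpha$. It defines the operator

$$\mathcal L_k=\Delta-u_k,\qquad u_k=\sum_{\alpha\in\mathcal A_+}\frac{k_\alpha(k_\alpha+1)(\alpha,\alpha)}{(\alpha,x)^2}.$$

When $k_\alpha\in\mathbb N$, a rational function $F$ is *$k$-quasi-invariant at $\alpha$* if $(\alpha,x)^{-2k_\alpha}(F-F\circ s_\alpha)$ has no pole along $H_\alpha$.

Let $W$ be a finite Coxeter group with root system $R\subset\mathcal A$. The pair $(\mathcal A,k)$ is a *locus configuration of type $W$* if

- $\mathcal A$ and $k$ are $W$-invariant, and
- for every $\alpha\in\mathcal A\setminus R$, we have $k_\alpha\in\mathbb N$ and $u_k$ is $k$-quasi-invariant at $\alpha$.

The multiplicities on $R$ may be any complex numbers. Let $Q\subset\mathbb C[V]^W$ be the graded algebra of invariant polynomials that are $k$-quasi-invariant at every $\alpha\in\mathcal A\setminus R$. Let $k^0$ equal $k$ on $R$ and $0$ elsewhere, and put $L=\mathcal L_k$ and $L_0=\mathcal L_{k^0}$.

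The theorem refers to the standard integrals of $L_0$, which we recall from [D, H1]. The Dunkl operators

$$T_\xi=\partial_\xi+\sum_{\alpha\in R\cap\mathcal A_+}k_\alpha\frac{(\alpha,\xi)}{(\alpha,x)}\,s_\alpha$$

commute. For homogeneous $q\in\mathbb C[V]^W$, the operator $q(T)$ acts on invariant functions as a differential operator $L_{q,0}$. This operator commutes with $L_0$, is homogeneous of degree $-\deg q$, and has principal symbol $q(\xi)$. We use these facts only to recognise $L_{q,0}$ among the operators we construct.

**Theorem A** (Berest–Chalykh [BC, Theorem 3.3]). *Let $(\mathcal A,k)$ be a locus configuration of type $W$.*

1. *There is a nonzero $S\in\mathcal D^W$ with $LS=SL_0$.*
2. *For every homogeneous $q\in Q$ there is an operator $L_q$ with $L_qS=SL_{q,0}$. These operators commute, and $q\mapsto L_q$ defines an algebra embedding $\theta:Q\hookrightarrow\mathcal D^W$.*
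3. *The algebra $Q$ has Krull dimension $n$ and contains $n$ algebraically independent elements, and $L$ is completely integrable.*
4. *The algebra $\theta(Q)$ is a maximal commutative subalgebra of $\mathcal D^W$.*

### 1.2. Previous work

Integrability for $\mathcal A=R$ is due to Opdam [O] for Weyl groups and to Heckman [H1] for all Coxeter groups. The case $W=\{e\}$ of Theorem A is due to Chalykh and to Chalykh, Feigin and Veselov [C1, CFV, C2]. Families of mixed examples were treated by Sergeev and Veselov [SV] and by Feigin [F].

The only proof of the general theorem that I know is the one in [BC, §§4–5]. It treats the two kinds of hyperplanes by different means, and uses:

- the spherical Cherednik algebra and an Ore localisation of it;
- results of [BEG] on the local nilpotency of $\operatorname{ad}L_0$ and the resulting degree function;
- an extension of that degree function to the localisation, and an abstract existence theorem for shift operators;
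- an $L$-stable space of functions, with a maximality property taken from [CEO].

### 1.3. What is new

The proof below uses none of these four ingredients. We impose a single local condition, *admissibility*, on a differential operator along each hyperplane. The condition is preserved by sums and products, and it forces the principal symbol to be a polynomial. Hence a homogeneous admissible operator that lowers degrees by more than its order is zero. All the operator identities in Theorem A follow from this.

The argument gives a more general statement, in which no group appears. Call a multiplicity function $k$ *of locus type* if, for every $\alpha\in\mathcal A$, either $u_k\circ s_\alpha=u_k$, or $k_\alpha\in\mathbb N$ and $u_k$ is $k$-quasi-invariant at $\alpha$.

For each $\alpha$ choose orthonormal coordinates $(t,y)$ with $H_\alpha=\{t=0\}$. The *exponents* along $H_\alpha$ of a rational function $F=\sum_jF_j(y)t^j$ are the $j$ with $F_j\neq0$. For $\kappa,\mu\in\mathbb C$ put

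$$J(\kappa,\mu)=\bigcup_{p\,\in\,\{\kappa-\mu,\ \kappa+\mu+1\}\cap\mathbb Z}\big(|p|+2\mathbb N\big).$$

An operator has *weight* $w$ if the coefficient of each $\partial^\beta$ is homogeneous of degree $w+|\beta|$. Weights add under products, and $\mathcal L_k$ has weight $-2$.

**Theorem B.** *Let $k$ and $l$ be of locus type, and let $f\neq0$ be a homogeneous polynomial of degree $r$. The following are equivalent.*

*(a) For every $\alpha$, the exponents of $f$ along $H_\alpha$ lie in $J(k_\alpha,l_\alpha)$.*

*(b) Some $A\in\mathcal D$ with principal symbol $f(\xi)$ satisfies $\mathcal L_kA=A\mathcal L_l$.*

*When these hold, exactly one such $A$ has weight $-r$, namely*

$$D_f^{k,l}=\frac{1}{2^r\,r!}\operatorname{ad}^r(f),\qquad\text{where }\operatorname{ad}(X)=\mathcal L_kX-X\mathcal L_l .$$

To my knowledge, the method of Section 2 and Theorem B in this generality are new. Several ideas are borrowed:

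- The formula for $D_f^{k,l}$ goes back to Berest [B].
- Ending the iteration by local conditions and a degree count is Chalykh's idea for integer multiplicities [C1], [CFV, §3].
- Lemma 3 is a counterpart of [CEO, Proposition 5.1]. Related conditions on local exponents appear in [DG, EFMV].
- Commutators with $x^2$ and Poisson brackets are used for maximality as in [BC].

## 2. Admissible operators along one hyperplane

Fix a hyperplane $\{t=0\}$ with coordinates $(t,y)$ as above. For $\kappa\in\mathbb C$ define

$$\gamma_\kappa(\lambda)=2^\lambda\,\Gamma\Big(\frac{\lambda+\kappa+2}{2}\Big)\Gamma\Big(\frac{\lambda-\kappa+1}{2}\Big),\qquad e^\kappa_\lambda=\frac{t^\lambda}{\gamma_\kappa(\lambda)} .$$

This is the normalisation of powers that occurs in the Bessel series. Since $\gamma_\kappa(\lambda)=(\lambda+\kappa)(\lambda-\kappa-1)\,\gamma_\kappa(\lambda-2)$, we have

$$\Big(\partial_t^2-\frac{\kappa(\kappa+1)}{t^2}\Big)e^\kappa_\lambda=e^\kappa_{\lambda-2}.\tag{1}$$

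**Lemma 1.** *Let $\kappa,\mu\in\mathbb C$ and $j\in\mathbb Z$, and put $\rho_j(\lambda)=\gamma_\kappa(\lambda+j)/\gamma_\mu(\lambda)$.*

*(i) The function $\rho_j$ has at least $-j$ poles, counted with multiplicity.*

*(ii) The function $\rho_j$ is entire if and only if $j\in J(\kappa,\mu)$.*

*Proof.* With $z=\lambda/2$,

$$\rho_j=2^j\,\frac{\Gamma(z+a)\Gamma(z+b)}{\Gamma(z+c)\Gamma(z+d)},\qquad (a,b,c,d)=\tfrac12\,(j+\kappa+2,\ j-\kappa+1,\ \mu+2,\ 1-\mu).$$

Recall that $\Gamma$ has no zeros and has simple poles exactly on $-\mathbb N$. For $m\in\mathbb Z$, the quotient $\Gamma(z+m)/\Gamma(z)$ is rational of degree $m$, and it is a polynomial if $m\ge0$.

(i) If the unordered pairs $\{a,b\}$ and $\{c,d\}$ differ modulo $\mathbb Z$, then $\rho_j$ has infinitely many poles. Otherwise $\rho_j$ is rational of degree $a+b-c-d=j$, so it has at least $-j$ poles.

(ii) The condition $j\in J(\kappa,\mu)$ says that $a-c\in\mathbb N$ and $b-d\in\mathbb N$, possibly after interchanging $c$ and $d$. In that case $\rho_j$ is a polynomial.

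Conversely, let $\rho_j$ be entire. Then each of $-a,-b$ lies in $-c-\mathbb N$ or in $-d-\mathbb N$. So the condition can fail only if both points lie in one of these progressions and neither lies in the other. But then $a-b\in\mathbb Z$, so one of the two points is a double pole of the numerator and a simple pole of the denominator. This is impossible. ∎

Let $A$ be a differential operator with rational coefficients. Write it in terms of $t\partial_t$ and $\partial_y$, and expand its coefficients in Laurent series in $t$:

$$A=\sum_{i,\beta}f_{i\beta}(t,y)\,(t\partial_t)^i\partial_y^\beta=\sum_j t^j\,p_j(t\partial_t).\tag{2}$$

Here $p_j(\lambda)$ is a polynomial in $\lambda$ whose coefficients are differential operators in $y$, and $p_j=0$ for $j\ll0$. Given a pair $(\kappa,\mu)$, we obtain for any function $g(y)$ the formal expansion

$$A\big(e^\mu_\lambda\,g\big)=\sum_j e^\kappa_{\lambda+j}\,\widehat A_j(\lambda)\,g,\qquad \widehat A_j(\lambda):=\rho_j(\lambda)\,p_j(\lambda).$$

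Each $\widehat A_j$ is a meromorphic function of $\lambda$ with values in a finite-dimensional space of operators in $y$.

**Definition.** The operator $A$ is *$(\kappa,\mu)$-admissible* if every $\widehat A_j$ is entire.

Three properties follow directly.

**Products.** Expand $A$, $B$ and $AB$ using the pairs $(\kappa,\mu)$, $(\mu,\nu)$ and $(\kappa,\nu)$ respectively. Then

$$\widehat{(AB)}_j(\lambda)=\sum_i\widehat A_{j-i}(\lambda+i)\,\widehat B_i(\lambda),\tag{3}$$

and the sum is finite. So if $A$ and $B$ are admissible, so is $AB$. Linear combinations of $(\kappa,\mu)$-admissible operators are also admissible.

**Functions.** By Lemma 1(ii), multiplication by a rational function is $(\kappa,\mu)$-admissible if and only if all its exponents lie in $J(\kappa,\mu)$.

**Hamiltonians.** Call

$$M=\partial_t^2-\kappa(\kappa+1)t^{-2}+\Delta_y-v$$

a *$\kappa$-Hamiltonian* if the exponents of the rational function $v$ lie in $J(\kappa,\kappa)$. By (1) and the previous property, $M$ is $(\kappa,\kappa)$-admissible, with $\widehat M_{-2}=1$ and $\widehat M_j=0$ for $j<-2$.

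The next lemma is the key step.

**Lemma 2.** *The principal symbol of an admissible operator has no pole along $t=0$.*

*Proof.* Let $A$ in (2) be admissible of order $m$, and let $i+|\beta|=m$. The coefficient of $\partial_t^i\partial_y^\beta$ in $A$ is $t^if_{i\beta}$. Let $j$ be an exponent of $f_{i\beta}$. Then the coefficient of $\partial_y^\beta$ in $p_j(\lambda)$ is a nonzero polynomial in $\lambda$ of degree $i$. Its zeros must cancel all the poles of $\rho_j$, so $i\ge-j$ by Lemma 1(i). Hence $t^if_{i\beta}$ has no negative exponents. ∎

Lower-order coefficients may have poles. For example, $\rho_{-1}=1/(\lambda-1)$ when $(\kappa,\mu)=(1,0)$, so $\partial_t-t^{-1}=t^{-1}(t\partial_t-1)$ is $(1,0)$-admissible.

**Lemma 3.** *Let $M$ be a $\kappa$-Hamiltonian and $N$ a $\mu$-Hamiltonian. If $MA=AN$, then $A$ is $(\kappa,\mu)$-admissible.*

*Proof.* We use induction on $j$, starting from $\widehat A_j=0$ for $j\ll0$. Suppose that $\widehat A_i$ is entire for all $i<j$. By (3), the coefficients with index $j-2$ in $MA=AN$ give

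$$\widehat A_j(\lambda)-\widehat A_j(\lambda-2)=\sum_{i<j}\Big(\widehat A_i(\lambda+j-2-i)\,\widehat N_{j-2-i}(\lambda)-\widehat M_{j-2-i}(\lambda+i)\,\widehat A_i(\lambda)\Big).$$

The right side is entire, so the set of poles of $\widehat A_j$ is invariant under $\lambda\mapsto\lambda+2$. But $\widehat A_j=\rho_jp_j$ has no poles when $\operatorname{Re}\lambda$ is large. Therefore it has none at all. ∎

## 3. Proof of Theorem B

The definition of $J$ gives $2\mathbb N\subset J(\kappa,\kappa)$ for every $\kappa\in\mathbb C$. For $\kappa\in\mathbb N$ it gives

$$J(\kappa,\kappa)=2\mathbb N\cup(2\kappa+1+2\mathbb N),\qquad J(\kappa,0)=\kappa+\mathbb N.\tag{4}$$

A function is $s_\alpha$-invariant exactly when it has no odd exponents along $H_\alpha$. It is $k$-quasi-invariant at $\alpha$ exactly when it has no odd exponents below $2k_\alpha$. Moreover, $u_k-k_\alpha(k_\alpha+1)t^{-2}$ has no pole along $H_\alpha$. So if $k$ is of locus type, then $\mathcal L_k$ is a $k_\alpha$-Hamiltonian along every $H_\alpha$.

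Call $A\in\mathcal D$ *$(k,l)$-admissible* if it is $(k_\alpha,l_\alpha)$-admissible along every $H_\alpha$. Condition (a) says that $f$ is $(k,l)$-admissible.

**Vanishing principle.** *An admissible operator in $\mathcal D$ of weight $-w$ and order less than $w$ is zero.*

Indeed, suppose it is nonzero, of order $m<w$. The coefficients of its principal symbol can have poles only on the $H_\alpha$, so by Lemma 2 they are polynomials. They are homogeneous of degree $m-w<0$, so they vanish. This is a contradiction.

**(a) ⇒ (b).** Let $X$ have order at most $m$, with symbol $\sigma$ in order $m$. Then $\operatorname{ad}(X)=[\Delta,X]-u_kX+Xu_l$ has order at most $m+1$, with symbol $2(\xi,\partial_x)\sigma$ in that order. Since $(\xi,\partial_x)^rf=r!\,f(\xi)$, the operator $D_f^{k,l}$ has order $r$ and principal symbol $f(\xi)$. Its weight is $r-2r=-r$.

The operator $\operatorname{ad}(D_f^{k,l})$ is a linear combination of products $\mathcal L_k^{\,i}f\mathcal L_l^{\,j}$, so it is $(k,l)$-admissible. It has weight $-(r+2)$ and order at most $r+1$. By the vanishing principle it is zero, which is (b).

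**Uniqueness.** The difference of two operators of weight $-r$ satisfying (b) is admissible by Lemma 3, and it has order less than $r$. So it is zero.

**(b) ⇒ (a).** By Lemma 3, $A$ is $(k,l)$-admissible. The function $x^2$ has only even exponents along every $H_\alpha$, so it is both $(k,k)$- and $(l,l)$-admissible. Hence the map $X\mapsto[X,x^2]$ preserves $(k,l)$-admissibility. This map lowers the order and acts on symbols as $2(x,\partial_\xi)$. Applying it $r$ times to $A$ gives multiplication by $2^rr!\,f(x)$. So $f$ is admissible. ∎

Uniqueness gives a product rule. Let $k,l,h$ be of locus type, and let the homogeneous polynomials $f$ and $g$ be $(k,l)$- and $(l,h)$-admissible respectively. Then

$$D_f^{k,l}\,D_g^{l,h}=D_{fg}^{k,h},\tag{5}$$

because the left side intertwines $\mathcal L_k$ and $\mathcal L_h$ and has the required symbol and weight.

## 4. Proof of Theorem A

Put $l=k^0$. Both $k$ and $l$ are of locus type. For $\alpha\in R$ this follows from $W$-invariance. For $\alpha\notin R$ the condition on $k$ is the hypothesis, and the condition on $l$ is automatic because $l_\alpha=0$.

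Let

$$\delta=\prod_{\alpha\in\mathcal A_+\setminus R}(\alpha,x)^{k_\alpha}.$$

For $\beta\in R$, the reflection $s_\beta$ permutes the factors up to sign, so $\delta\circ s_\beta=\pm\delta$. The sign is $+$ because $\delta$ does not vanish identically on $H_\beta$. Thus $\delta$ is $W$-invariant.

Along a hyperplane of $R$, we have $k_\alpha=l_\alpha$ and every invariant polynomial has only even exponents. Along the other hyperplanes, (4) applies. Therefore:

- $\delta$ is $(k,l)$-admissible;
- every $q\in\mathbb C[V]^W$ is $(l,l)$-admissible;
- a polynomial $q\in\mathbb C[V]^W$ is $(k,k)$-admissible if and only if $q\in Q$.

So we may define, for homogeneous $q\in Q$,

$$S=D_\delta^{k,l},\qquad L_q=D_q^{k,k}.$$

These operators are $W$-invariant, because $L$, $L_0$, $\delta$ and $q$ are.

**Part (1).** By Theorem B, $LS=SL_0$, and $S$ has the nonzero principal symbol $\delta(\xi)$.

**Part (2).** Uniqueness in Theorem B gives $L_{q,0}=D_q^{l,l}$. Then (5) gives

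$$L_qS=D_{q\delta}^{k,l}=SL_{q,0},\qquad L_qL_{q'}=L_{qq'}=L_{q'}L_q .$$

The formula for $L_q$ is linear in $q$ in each degree, so $q\mapsto L_q$ extends to an algebra homomorphism $\theta:Q\to\mathcal D^W$. It is injective, because the principal symbol of $\theta(q)$ is the top homogeneous component of $q$.

**Part (3).** Clearly $\delta^2\,\mathbb C[V]^W\subset Q$. Hence $Q[\delta^{-2}]=\mathbb C[V]^W[\delta^{-2}]$, a finitely generated domain of transcendence degree $n$. Localisation does not increase Krull dimension, and the Krull dimension of a domain over $\mathbb C$ is at most its transcendence degree. So both numbers equal $n$ for $Q$.

Since $Q$ is graded, we can extend $q_1=x^2\in Q$ to a transcendence basis $q_1,\dots,q_n$ of homogeneous elements. Uniqueness gives $L_{q_1}=L$. Thus $L$ is one of the $n$ commuting, algebraically independent operators $L_{q_1},\dots,L_{q_n}$.

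**Part (4).** Let $A\in\mathcal D^W$ be nonzero and commute with $\theta(Q)$. Its principal symbol $\sigma(x,\xi)$ Poisson commutes with each $q_j(\xi)$:

$$\sum_{i=1}^n\frac{\partial q_j}{\partial\xi_i}\,\frac{\partial\sigma}{\partial x_i}=0\qquad(j=1,\dots,n).$$

The $q_j$ are algebraically independent, so their Jacobian is nonzero. Hence $\sigma$ does not depend on $x$, and $\sigma=f(\xi)$ for a homogeneous $f\in\mathbb C[V]^W$.

Since $A$ commutes with $L$, Theorem B shows that $f$ is $(k,k)$-admissible, that is, $f\in Q$. The operator $A-L_f\in\mathcal D^W$ commutes with $\theta(Q)$, and it is zero or has smaller order than $A$. By induction on the order, $A\in\theta(Q)$. ∎

## 5. Two further consequences

**Coxeter systems without Dunkl operators.** The proof of Theorem B does not use Dunkl operators. For $\mathcal A=R$ and any invariant $k$, it produces the commuting integrals $D_q^{k,k}$, $q\in\mathbb C[V]^W$. This reproves the integrability theorem of [H1].

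It also gives the rational shift operators of Opdam and Heckman [O, H2]. Let $k=l+1$ on a $W$-orbit $O\subset R$ and $k=l$ elsewhere, and take $f=\prod_{\alpha\in O\cap\mathcal A_+}(\alpha,x)$. This polynomial is odd under $s_\alpha$ for $\alpha\in O$ and even under the other reflections of $W$. Since $1+2\mathbb N\subset J(\mu+1,\mu)$, condition (a) holds.

**Maximality without invariance.** Suppose that $k_\alpha\notin\mathbb Z$ for all $\alpha\in R$. Then $J(k_\alpha,k_\alpha)=2\mathbb N$ for these $\alpha$, so every $(k,k)$-admissible polynomial is automatically $W$-invariant. The proof of part (4) then shows that $\theta(Q)$ is maximal commutative in all of $\mathcal D$. In [BC] this refinement relies on a theorem of Taniguchi [T].
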